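\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\pow}[1]{[\![#1]\!]}
\newcommand{\lau}[1]{(\!(#1)\!)}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A characterization of Lucas congruences for modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F03, 11F33, 11B50}
\keywords{Ap\'ery-like numbers, Hasse invariant, Hauptmodul, Lucas congruences, modular forms}

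\begin{abstract}
We determine when the coefficients of a modular form, expanded in powers of a modular function, satisfy the Lucas congruences. For all groups commensurable with the modular group and all nonzero weights, we give necessary and sufficient conditions for the congruences to hold for infinitely many primes, and in that case we find the exact set of primes, including those dividing the level. In even weight the results extend to non-arithmetic Fuchsian groups. This turns a sufficient condition of Beukers, Tsai and Ye into a characterization.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of integers $\{T(n)\}_{n\ge0}$ with $T(0)=1$ satisfies the \emph{Lucas congruences} modulo a prime $p$ if
\begin{equation}\label{lucas}
T(m+pn)\equiv T(m)T(n)\pmod p\qquad(0\le m<p,\ n\ge0).
\end{equation}
Gessel \cite{G} proved \eqref{lucas} for the Ap\'ery numbers, and Malik and Straub \cite{MS} did so for all the sporadic Ap\'ery-like sequences. See \cite{SvS,ABD} for constant terms and factorial ratios. Each sporadic sequence comes from an expansion
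\begin{equation}\label{expansion}
Z=\sum_{n=0}^\infty T(n)t^n
\end{equation}
of a modular form $Z$ in a modular function $t$. Beukers, Tsai and Ye derived \eqref{lucas} directly from such an expansion.

\begin{known}[{\cite[Theorem 1.1]{BTY}}]
Let $\Gamma$ be $\Gamma_0(N)$ or an Atkin--Lehner extension of it, of genus zero, with Hauptmodul $t=q+\cdots$. Let $Z=1+\cdots$ be a holomorphic form of weight $2$ with a multiplier of order at most $2$, whose only zero lies at the pole of $t$ and has order at most $1$. If the Fourier coefficients of $t$ and $Z$ lie in a ring that embeds in $\Z_p$, then \eqref{lucas} holds.
\end{known}

In weight one they obtain \eqref{lucas} for certain primes, and they report that in their examples it appears to fail for the others. Cooper \cite{C} observed failures at levels $13$ and $20$. Among related results, Vargas-Montoya \cite{V} obtains, for almost all $p$ and a large class of holonomic series, the weaker relations $Z(t)\equiv A(t)Z(t^{p^l})$ with $A$ rational. Bogo and Li \cite{BL} relate truncated periods to partial Hasse invariants on genus zero curves in Hilbert modular varieties. For algebraic series, which correspond to weight zero, there is a characterization: by Allouche, Gouyou-Beauchamps and Skordev \cite{AGS}, those satisfying \eqref{lucas} for all large $p$ are the series $Q(t)^{-1/2}$ with $\deg Q\le2$. In this work we give a characterization in every nonzero weight.

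Let $\Gamma\subset\PSL_2(\mathbb R)$ be a Fuchsian group of finite covolume and of any genus, with a cusp of width one at $i\infty$. We call $\Gamma$ \emph{arithmetic} if it is commensurable with $\PSL_2(\Z)$; it need not be a congruence group. Let $t$ be a modular function for $\Gamma$ with a simple zero at $[i\infty]$. Put $q=\kappa e^{2\pi i\tau}$, with $\kappa$ chosen so that $t=q+O(q^2)$, and put $D=q\,d/dq$.

By a \emph{form of weight $k\in\Q$} we mean a Laurent series $F$ in $q$, with leading coefficient $1$, such that some power $F^M$ is a meromorphic modular form for $\Gamma$ of even weight $kM$ with trivial multiplier. Orders of vanishing are measured in local coordinates of $X(\Gamma)$ and may be fractional. Let $Z=1+O(q)$ be a form of weight $k\ne0$, and define $T(n)$ by \eqref{expansion}.

The group $\Gamma_t=\{\gamma\in\PSL_2(\mathbb R):t\circ\gamma=t\}$ is Fuchsian and contains $\Gamma$ with finite index. We call $(t,Z)$ \emph{admissible} if
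\begin{enumerate}
\item[(A1)] $\Gamma_t$ has genus zero, $t$ is a Hauptmodul for $\Gamma_t$, and $Z$ is a form for $\Gamma_t$;
\item[(A2)] $k$ is a positive integer;
\item[(A3)] $tZ$ has no zero other than $[i\infty]$.
\end{enumerate}

\begin{theorem}\label{allprimes}
Suppose that $\Gamma$ is arithmetic and that the $T(n)$ are integers. The following are equivalent.
\begin{enumerate}
\item $\{T(n)\}$ satisfies the Lucas congruences modulo every prime.
\item $\{T(n)\}$ satisfies the Lucas congruences modulo all but finitely many primes.
\item The pair $(t,Z)$ is admissible, $Z^2$ is a meromorphic modular form for $\Gamma_t$ with trivial multiplier, and either $k$ is even or $\Gamma_t\subset\PSL_2(\Q)$.
\end{enumerate}
\end{theorem}

Theorem \ref{allprimes} follows from two finer results, in which the $T(n)$ need not be rational. By a \emph{prime $\pp$ above $p$} we mean the maximal ideal of the valuation ring $\OO\subset\CC$ given by an isomorphism $\CC\cong\overline{\Q}_p$. A bar denotes reduction to $\F=\OO/\pp=\overline{\F}_p$. The \emph{Lucas congruences modulo $\pp$} state that all $T(n)$ lie in $\OO$ and
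\begin{equation}\label{twisted}
T(m+pn)\equiv T(m)T(n)^p\pmod{\pp}\qquad(0\le m<p,\ n\ge0).
\end{equation}
When the $T(n)$ lie in $\Z_p$, this is \eqref{lucas}.

Suppose that (A1) holds, and replace $\Gamma$ by $\Gamma_t$. The function $h=1/t$ identifies $X(\Gamma)\setminus\{[i\infty]\}$ with $\CC$. For $c\in\CC$, let $\gamma_c$ generate the stabilizer of a point above $c$, and let $e_c\le\infty$ be its order. We call $c$ \emph{special} if $e_c>1$. Since $\ord_cDh=1-1/e_c$, we have
\begin{equation}\label{beta}
\frac{(-Dh)^{k/2}}{tZ}=\prod_c(h-c)^{\beta_c},\qquad \beta_c=\frac k2\Bigl(1-\frac1{e_c}\Bigr)-\ord_c(tZ).
\end{equation}
Identities with fractional exponents are understood after raising to a suitable power. An arithmetic group lies in $\mathrm{PGL}_2^+(\Q)$; in that case let $d_c$ be the squarefree part of $\det\gamma_c$. Put
\[
\lambda_c=\begin{cases}e^{2\pi i\beta_c}&\text{if $k$ is even},\\ e^{2\pi i\beta_c}\sqrt{d_c}&\text{if $k$ is odd}.\end{cases}
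\]
Almost all $\lambda_c$ equal $1$. Given $p$, write $d'$ for the prime-to-$p$ part of $d$, and define $\lambda_c'$ by using $d_c'$ in place of $d_c$.

\begin{theorem}\label{exact}
Let $(t,Z)$ be admissible, and let $\pp$ be any prime such that all $T(n)$ lie in $\OO$. Suppose that
\begin{enumerate}
\item[(i)] $\Gamma$ is arithmetic, or
\item[(ii)] $k$ is even and $t\in\OO\pow q$.
\end{enumerate}
Then $\{T(n)\}$ satisfies the Lucas congruences modulo $\pp$ if and only if
\begin{equation}\label{criterion}
\prod_{c\in\OO,\ \bar c=a}(\lambda_c')^{p-1}\equiv1\pmod{\pp}\qquad\text{for every }a\in\F.
\end{equation}
\end{theorem}

\begin{theorem}\label{converse}
Suppose that the $T(n)$ lie in a number field and satisfy the Lucas congruences modulo primes $\pp$ above infinitely many $p$. If $\Gamma$ is not arithmetic, suppose also that $t\in\OO\pow q$ for these primes. Then $(t,Z)$ is admissible.
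\end{theorem}

\begin{remark}
(1) Under the hypotheses of \cite[Theorem 1.1]{BTY} the pair is admissible, $k=2$ and $\lambda_c=\pm1$, so \eqref{criterion} is automatic. Theorem \ref{exact} also allows ramification and any residue degree. For example, Cooper's sequences of levels $14$ and $15$ with values in $\Z[\sqrt2]$ and $\Z[i]$ satisfy \eqref{twisted} at every prime.

(2) If $X(\Gamma_t)$ has area $4\pi\mu$, then (A3) and the valence formula give $k\mu\le1$. As $\mu\ge1/12$, an admissible pair has $k\le12$. The pairs $(1/j,E_4^{k/4})$ with $1\le k\le12$ are admissible, with $\lambda_0=\lambda_{1728}=i^k$. They satisfy \eqref{lucas} for all $p$ if $k$ is even, and exactly for $p=2,3$ and $p\equiv1\pmod4$ if $k$ is odd.

(3) For non-arithmetic groups we keep the assumption of \cite{BTY} that $t$ is integral. In odd weight the criterion for these groups is \eqref{general} below. It is exact, but we do not put it in closed form.
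\end{remark}

Apart from finitely many primes, \eqref{criterion} is a splitting condition.

\begin{corollary}\label{split}
Suppose that $\Gamma$ is arithmetic and that $T(n)\in\Z[1/M]$ for some fixed $M$. If $(t,Z)$ is not admissible, then \eqref{lucas} holds for only finitely many $p$. If it is admissible, then, with finitely many exceptions, \eqref{lucas} holds exactly for the primes that split completely in the abelian field $L=\Q(\lambda_c:c\in\CC)$.
\end{corollary}

The first part of the next corollary proves the experimental observation that follows \cite[Corollary 1.1]{BTY}. The second settles the case of level $13$, where two primes turn out to work.

\begin{corollary}\label{examples}
\begin{enumerate}
\item Let $(t,Z)$ be one of the pairs
\begin{align*}
N=11:&\quad Z=\sum_{m,n\in\Z}q^{m^2+mn+3n^2},\qquad t=\frac{\eta(\tau)^2\eta(11\tau)^2}{Z^2},\\
N=23:&\quad Z=\sum_{m,n\in\Z}q^{m^2+mn+6n^2}\ \text{ or }\sum_{m,n\in\Z}q^{2m^2+mn+3n^2},\qquad t=\frac{\eta(\tau)\eta(23\tau)}{Z}.
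\end{align*}
Then \eqref{lucas} holds if and only if $p=2$, $p=N$ or $\bigl(\frac{-N}p\bigr)=1$.
\item Let $w=\eta(13\tau)^2/\eta(\tau)^2$, $t=w/(1+5w+13w^2)$ and $Z=\eta(\tau)^2\eta(13\tau)^2t^{-7/6}$. Then the Lucas congruences hold if and only if $p=3$ or $p=5$.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{exact}(i) uses the averaged Eisenstein series of \cite{BTY}. The additional ingredient is that integrality of the $T(n)$ alone controls their expansions in $t$. For a general Fuchsian group we replace Eisenstein series by Bol's identity. In the background are the differential $(dq/q)^{p-1}$ studied by Ihara \cite{Ih} and the square Hasse invariant of Mochizuki \cite{Mo}. For Theorem \ref{converse} we prove a version of Igusa's theorem \cite{Ig} that the Hasse invariant has simple zeros, using a change of lattice modelled on the renormalized Frobenius pull-back of \cite{Mo}.

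\section{Proof of Theorem \ref{exact}}\label{secexact}

We write
\[
f=\frac1{tZ},\qquad U=-Dh,\qquad \OO\lau t=\OO\pow t[1/t].
\]
Both $f$ and $U$ have the shape $h+O(1)$. Call $y\in\F\lau t$ \emph{radical} if its leading coefficient is $1$ and $y^M\in\F(h)$ for some $M\ge1$. For $a\in\F$ we then put $\ord_ay=M^{-1}\ord_{h=a}y^M$.

\begin{lemma}\label{elementary}
\begin{enumerate}
\item If $g\in\CC(h)\cap\OO\lau t$, then $\bar g\in\F(h)$, and the poles of $g$ in the $h$-plane lie in $\OO$.
\item If $y$ is radical, then $\ord_ay\in\Z_{(p)}$ for all $a$. Moreover, $y\in\F[h]$ if and only if all $\ord_ay$ are nonnegative integers.
\item If all $T(n)$ lie in $\OO$, then \eqref{twisted} holds if and only if $\bar f^{\,p-1}\in\F[h]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $g=P/Q$ with coprime polynomials in $t$, where $Q\in\OO[t]$ and $\bar Q\ne0$. Then $P=Qg\in\OO[t]$ and $\bar g=\bar P/\bar Q$. The series $g$ converges $p$-adically for $0<|t|<1$, so a zero of $Q$ there would be a zero of $P$.

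(2) The series with leading coefficient $1$ form a torsion-free group, which gives the second assertion. Take $M$ minimal with $y^M=\prod(h-a)^{n_a}$. If $p\mid M$, logarithmic differentiation shows that $p$ divides every $n_a$. Taking $p$th roots contradicts minimality.

(3) The congruences say that $\bar Z^{1-p}=\sum_{m<p}\overline{T(m)}t^m$. Since $\bar Z^p=1+O(t^p)$, this holds if and only if $\bar Z^{1-p}$ is a polynomial in $t$ of degree less than $p$. Finally, $f^{p-1}=h^{p-1}Z^{1-p}$.
\end{proof}

For the rest of this section we assume (A1), that $\Gamma=\Gamma_t$, and that all $T(n)$ lie in $\OO$. Let $F=\prod_c(h-c)^{n_c}$ be a form of weight $0$ in $\OO\lau t$. Lemma \ref{elementary}(1), applied to suitable powers $F^{\pm M}$, shows that $n_c=0$ for $c\notin\OO$. Hence $\bar F$ is radical and
\begin{equation}\label{reduce}
\ord_a\bar F=\sum_{\bar c=a}n_c.
\end{equation}

\subsection{Arithmetic groups}
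Let $\mathcal E$ be the completion of $\Q_p\otimes\Z_p\lau{1/j}$ for the supremum norm $\|\cdot\|$ on the coefficients. It is a field, and $\|\cdot\|$ is also the supremum norm on the Fourier coefficients. Let $\mathcal K$ be the closure of $\Q(j)$ in $\mathcal E$. We recall that the Eisenstein series of even weight $w\ge4$ satisfies $E_w\equiv1\pmod{p^{m+1}}$ when $(p-1)p^m\mid w$.

\begin{lemma}\label{transcendence}
The discriminant $\Delta$ is transcendental over $\mathcal K$.
\end{lemma}

\begin{proof}
We use two results of Serre \cite[Th\'eor\`eme 1 and \S2.1]{S} on holomorphic modular forms of level one with rational coefficients. First, if $F\ne0$ and $\|F-G\|\le p^{-m}\|F\|$ with $m\ge2$, then the weights of $F$ and $G$ are congruent modulo $p^{m-2}$. Second, $E_2$ is a limit of forms $F_m$ of weights $k_m\equiv2\pmod{(p-1)p^m}$.

By the second result,
\[
\ell:=\frac1\Delta\frac{d\Delta}{dj}=\frac{E_2}{Dj}=\lim_{m\to\infty}\frac{F_m}{E_{k_m-2}\,Dj}\in\mathcal K.
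\]
The derivation $d/dj$ is continuous, preserves $\mathcal K$, and has kernel $\Q_p$ on $\mathcal E$. Suppose that $\Delta$ has minimal equation $\Delta^d+\dots+a_0=0$ over $\mathcal K$. Differentiating it gives $da_0/dj=d\cdot\ell a_0$. So $\Delta^d/a_0$ is constant and $\Delta^d\in\mathcal K$. Thus for every $m$ there are polynomials $P,Q$ over $\Q$ with $\|\Delta^d-P(j)/Q(j)\|\le p^{-m}$. The first result, applied to $\Delta^{n+d}Q(j)$ and $\Delta^nP(j)$ for large $n$, gives $p^{m-2}\mid12d$ for every $m\ge2$. This is impossible.
\end{proof}

Let $\Gamma$ be arithmetic. By Helling's theorem \cite{H}, it is conjugate in $\mathrm{PGL}_2^+(\Q)$ to a subgroup of the full Atkin--Lehner extension $\Gamma^*=\Gamma_0(N)+$ for some squarefree $N$. As $\Gamma^*$ has a single cusp, the conjugation can be taken to be $\tau^*=n_0\tau+s_0$ with $n_0,s_0\in\Q$. Comparing cusp widths shows that $n_0$ is a positive integer. Put
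\begin{equation}\label{qstar}
q^*=e^{2\pi i\tau^*}=e^{2\pi is_0}(q/\kappa)^{n_0}.
\end{equation}
The group $\Gamma^*$ has genus zero because $\Gamma$ does. It therefore has a Hauptmodul $t^*\in q^*+q^{*2}\Z\pow{q^*}$; see \cite{JST}. We have $t^*=\phi(t)$ for a rational function $\phi$ with $\phi(0)=0$.

\begin{lemma}\label{disc}
We have $q^*\in t\OO\pow t$.
\end{lemma}

\begin{proof}
Since $\Z\pow{q^*}=\Z\pow{t^*}$, it is enough to show that $\phi\in\OO\pow t$. The product $\prod_{d\mid N}\Delta(d\tau^*)$ is a modular form of positive weight for $\Gamma^*$. Let $G\in\Z\pow{t^*}$ be its expansion. As $k\ne0$, there are integers $n>0$ and $m$, and $g\in\CC(t)$, such that
\begin{equation}\label{continuation}
G(\phi(t))^n=g(t)Z(t)^m.
\end{equation}
We work on the Berkovich line over $\CC_p$; see \cite{BR}. Let $\mathbb D$ be the open unit disc, and let $V$ be the connected component of $0$ in $\mathbb D\cap\phi^{-1}(\mathbb D)$. Both $G$ and $Z^m$ are analytic on $\mathbb D$, so \eqref{continuation} holds on all of $V$ by the identity theorem. If $V=\mathbb D$, then $\phi$ is analytic and bounded by $1$ on $\mathbb D$, and we are done.

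Otherwise $V$ has a boundary point $\zeta\in\mathbb D$. Then $\phi(\zeta)$ is the boundary point of $\mathbb D$, that is, the Gauss point, so $\zeta$ is of type II. Choose a M\"obius transform $u$ of $t$ over $\overline{\Q}_p$ such that $\zeta$ is the Gauss point of the $u$-line and $V\subset\{|u|<1\}$. For $r$ close to $1$, the functions $t$ and $\phi$ have no zeros or poles on the annulus $r<|u|<1$. Increasing $r$ if necessary, we have on this annulus $|t|\le C$ for some $C<1$, and $|\phi|=|u|^l$ for some $l\in\Z$. The annulus meets $V$. Hence $l>0$, and the annulus lies in $V$.

Let $K/\Q_p$ be a finite extension over which $\phi$, $g$ and $u$ are defined. Let $\mathcal E_u$ be the completion of $K\otimes_{\Z_p}\Z_p\lau u$. It contains the bounded analytic functions over $K$ on the annulus, and their norm is the limit of the supremum norms on $|u|=r'$ as $r'\to1$. Since $\phi$ maps $|u|=r'$ onto $|t^*|=r'^{\,l}$, the substitution $t^*=\phi$ is an isometry on $\Z_p\pow{t^*}=\Z_p\pow{1/j}$, where $j=j(\tau^*)$. It therefore extends to an embedding $\mathcal E\subset\mathcal E_u$.

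By \eqref{continuation}, $Z^m$ has coefficients in $K$. On the annulus it is the uniform limit of its truncations, because $|t|\le C<1$. So $G^n$ lies in the closure of $K(u)$. Now $K(u,j)$ is a finite extension of $\Q_p(j)$, so its closure is finite over $\mathcal K$. Thus $G$ is algebraic over $\mathcal K$. But $G$ is a positive power of $\Delta(\tau^*)$ times a function algebraic over $\Q(j)$. This contradicts Lemma \ref{transcendence}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact} in case (i)]
For odd $p$, put $P=p$, $w=P(p-1)$ and $\varepsilon(d)=\bigl(\frac{d'}p\bigr)$, and define
\[
A=\sum_{d\mid N}\varepsilon(d)d^{w/2}E_w(d\tau^*)\Big/\sum_{d\mid N}\varepsilon(d)d^{w/2}.
\]
The denominator is congruent modulo $p$ to the number of divisors of $N$ prime to $p$, which is a power of $2$. For $p=2$, put $\varepsilon=1$ and $A=\prod_{d\mid N}E_4(d\tau^*)$, and let $P=w$ be the weight of $A$.

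In both cases $P$ is a power of $p$, and $A$ is a holomorphic modular form for $\Gamma$ of weight $w=P(p-1)$. Its multiplier at $\gamma$ is the value of $\varepsilon$ on the squarefree part of $\det\gamma$. Moreover $A\in1+pq^*\Z_p\pow{q^*}$, so $A\in1+pt\OO\pow t$ by Lemma \ref{disc}.

Consider the form of weight $0$
\[
F=f^wA^k=(fU^{k/2})^w\,(A/U^{w/2})^k=\prod_c(h-c)^{n_c}.
\]
By (A2) and (A3), all $n_c$ are nonnegative. Continuation around $h=c$ multiplies $A/U^{w/2}$ by $\varepsilon(d_c)$. So \eqref{beta} and Euler's criterion give
\begin{equation}\label{monodromy}
e^{2\pi in_c}=e^{2\pi iw\beta_c}\varepsilon(d_c)^k\equiv(\lambda_c')^{P(p-1)}\pmod{\pp}.
\end{equation}
Since $\bar F=\bar f^{\,w}$, formula \eqref{reduce} shows that $\bar f$ is radical and
\[
m_a:=(p-1)\ord_a\bar f=\frac1P\sum_{\bar c=a}n_c\ge0.
\]
By Lemma \ref{elementary}, the Lucas congruences hold if and only if every $m_a$ is an integer. As $m_a\in\Z_{(p)}$, this means that $\sum_{\bar c=a}n_c\in\Z[1/p]$. A root of unity has $p$-power order if and only if it is $1$ modulo $\pp$. So the condition is $\prod_{\bar c=a}e^{2\pi in_c}\equiv1\pmod\pp$. By \eqref{monodromy} and the injectivity of $x\mapsto x^P$ on $\F$, this is \eqref{criterion}.
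\end{proof}

\begin{remark}
When the congruences hold, $\sum_{n<p}\overline{T(n)}t^n=\prod_a(1-at)^{m_a}$. Let $k=2$, let all $2\beta_c$ be integers, and let $p$ be odd. Then $n_c$ is an integer and $(-1)^{n_c}=\bigl(\frac{(-1)^{2\beta_c}d_c'}{p}\bigr)$. So, up to a square in $\F(t)$, the truncation is the product of $1-\bar ct$ over the $c$ for which this symbol is $-1$. For the Ap\'ery numbers this gives the factor $1-34t+t^2$ exactly when $\bigl(\frac{-6}p\bigr)=-1$. That case is a theorem of Caruso, F\"urnsinn, Vargas-Montoya and Zudilin \cite{CFVZ}, who observed similar patterns at other levels.
\end{remark}

\subsection{General Fuchsian groups}
Now let $\Gamma$ be arbitrary and assume that $t\in\OO\pow q$, so that $\OO\lau q=\OO\lau t$. Writing $'$ for $d/dh$, put
\begin{equation}\label{schwarz}
S=\frac{(U^{1/2})''}{U^{1/2}}=\frac{2U\,D^2U-3(DU)^2}{4U^4}.
\end{equation}
This is $-\frac12$ times the Schwarzian derivative of $\tau$ with respect to $h$, so it is a modular function. Its finite poles are the special points, and $S\sim\frac14(e_c^{-2}-1)(h-c)^{-2}$ there. Since $4S\in\OO\lau t$, all special points lie in $\OO$.

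\begin{lemma}\label{bol}
Let $F\in\OO\lau q$ be a meromorphic modular form with trivial multiplier and even weight $-n<0$, where $p-1\mid n$. Then $\bar F^2\in\F(h)$. If $F$ has no pole other than $[i\infty]$, then $\bar F^2\in\F[h]$.
\end{lemma}

\begin{proof}
Bol's identity \cite{Bol} states that $D^{n+1}(F|_{-n}\gamma)=(D^{n+1}F)|_{n+2}\gamma$ for all $\gamma\in\mathrm{SL}_2(\mathbb R)$. Hence
\[
G=h\,D^{n+1}F-D^{n+1}(hF)
\]
is a meromorphic modular form of weight $n+2$. By Fermat's little theorem, $D^{n+1}\equiv D\pmod p$, so $G\equiv FU$. Thus $FG/U$ lies in $\CC(h)\cap\OO\lau t$ and is congruent to $F^2$. This proves the first claim. If $F$ has no pole other than $[i\infty]$, then $G$ is holomorphic on the upper half-plane and vanishes at the other cusps. Then $\ord_c(FG/U)>-1$ for all $c$, so $FG/U$ is a polynomial in $h$.
\end{proof}

Take $F=U^{-(p-1)/2}$ for odd $p$. For $p=2$, take $F=U^{-1}$ and use Lemma \ref{elementary}(2). We find that $\bar U$ is radical and
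\begin{equation}\label{Uorder}
(p-1)\ord_a\bar U\in\Z\qquad(a\in\F).
\end{equation}
The role of the divisor of the Hasse invariant is played by the numbers
\begin{equation}\label{Hdef}
H_a=\frac{p-1}2\Bigl(\sum_{\bar c=a}\Bigl(1-\frac1{e_c}\Bigr)-\ord_a\bar U\Bigr).
\end{equation}
If $F\in\OO\lau t$ is a form of weight $w$, then \eqref{reduce}, applied to a power of $F/U^{w/2}$, shows that $\bar F$ is radical and
\begin{equation}\label{orders}
\ord_a\bar F=\sum_{\bar c=a}\ord_cF-\frac{w}{p-1}H_a.
\end{equation}
Let $M>0$ be divisible by $p-1$ and by all finite $e_c$. The form $U^{-M}\prod_c(h-c)^{M(1-1/e_c)}$ has order $0$ at every $c$. Applying Lemma \ref{bol} and \eqref{orders} to it gives $H_a\ge0$. Also $\sum_a\ord_a\bar U=1$ and $\sum_c(1-1/e_c)=2\mu+1$, where $4\pi\mu$ is the area of $X(\Gamma)$. Therefore
\begin{equation}\label{mass}
H_a\ge0,\qquad\sum_aH_a=(p-1)\mu.
\end{equation}
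By Lemma \ref{elementary} and \eqref{orders}, in any weight the Lucas congruences hold if and only if
\begin{equation}\label{general}
m_a:=(p-1)\ord_a\bar f=(p-1)\sum_{\bar c=a}\ord_cf+kH_a\in\Z_{\ge0}\qquad\text{for every }a\in\F.
\end{equation}

\begin{proof}[Proof of Theorem \ref{exact} in case (ii)]
By (A2), (A3) and \eqref{mass}, all $m_a$ are nonnegative. As $k$ is even, \eqref{beta}, \eqref{reduce} and \eqref{Uorder} give
\begin{equation}\label{modZ}
m_a\in(p-1)\sum_{\bar c=a}\beta_c+\Z.
\end{equation}
Since $m_a\in\Z_{(p)}$, it is an integer if and only if $(p-1)\sum_{\bar c=a}\beta_c\in\Z[1/p]$. This is \eqref{criterion}.
\end{proof}

\section{Proof of Theorem \ref{converse}}

We first show that the congruences force genus zero. This step uses no assumption on $\Gamma$ or on the Fourier coefficients of $t$.

\begin{lemma}\label{genuszero}
Suppose that the $T(n)$ lie in a number field $K$.
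\begin{enumerate}
\item We have $t\in K\pow q$. If (A1) holds, then every $c$ with $e_c>1$ or $\beta_c\ne0$ is algebraic.
\item If the Lucas congruences hold modulo primes above infinitely many $p$, then (A1) holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define $S$ by \eqref{schwarz}, and put
\[
z=-\frac{f'}{kf},\qquad v=\frac{U'}{2U},\qquad s=z-v,\qquad r=S+s'-s^2.
\]
Some power $\psi=(fU^{k/2})^M$ is a modular function for $\Gamma$, and $s=-\psi'/(kM\psi)$. So $S$, $s$ and $r$ are modular functions, and they are algebraic over $\CC(t)$. From $v'+v^2=S$ we obtain
\begin{equation}\label{riccati}
z'+z^2=2sz+r.
\end{equation}
For $\gamma\in\Gamma$ not fixing $\infty$ we have
\[
v(\gamma\tau)=v(\tau)-\frac1{2\pi i\,U(\tau)\,(\tau-\gamma^{-1}\infty)}.
\]
These are infinitely many distinct functions, and each would satisfy any polynomial equation for $v$ over $\CC(t)$. Hence $v$ and $z$ are transcendental over $\CC(t)$.

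It follows that $(s,r)$ is the only pair of algebraic Laurent series satisfying \eqref{riccati}. As $z\in K\lau t$, this pair is fixed by $\mathrm{Aut}(\CC/K)$. So $s$, $r$, $v$ and $S$ lie in $K\lau t$. The equations $U'=2vU$ and $q'=-q/U$ now give $q\in K\pow t$. Under (A1), the points in question are poles of the functions $S$ and $s=-k^{-1}\sum_c\beta_c/(h-c)$, which lie in $K(h)$.

(2) Let $g$ generate $K(t,s,r)$ over $K(t)$, let $d$ be its degree, and write $s=\sum_{i<d}s_ig^i$ and $r=\sum_{i<d}r_ig^i$ with $s_i,r_i\in K(t)$. Since $K\lau t$ and $\CC$ are linearly disjoint over $K$, the irreducible polynomial in $K[t,Y]$ satisfied by $g$ is absolutely irreducible. For all large $p$, the series $g$, $s_i$ and $r_i$ are integral by Eisenstein's theorem, and this polynomial stays absolutely irreducible of degree $d$ in $Y$ by the Bertini--Noether theorem. Then $1,\bar g,\dots,\bar g^{d-1}$ are linearly independent over $\F(t)$.

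If the Lucas congruences hold modulo such a prime, then $\bar z\in\F(t)$ by Lemma \ref{elementary}(3). So \eqref{riccati} gives $2s_iz+r_i\equiv0\pmod\pp$ for $1\le i<d$. As this holds above infinitely many $p$, we get $2s_iz+r_i=0$. Since $z$ is transcendental, $s_i=r_i=0$ for these $i$. Thus $s$, $r$ and $S$ are rational functions of $h$.

Let $\tau_1,\tau_2$ be points of the upper half-plane $\mathbb H$ at which $h$ takes the same finite value and is unramified. The two local inverses of $h$ are ratios of solutions of the same equation $y''=S(h)y$. Hence there is $\gamma\in\mathrm{PGL}_2(\CC)$ with $\gamma\tau_1=\tau_2$ and $h\circ\gamma=h$ near $\tau_1$. This identity holds on the connected set $\mathbb H\cap\gamma^{-1}\mathbb H$, so $h$ extends meromorphically to $\mathbb H\cup\gamma^{-1}\mathbb H$. The real line is a natural boundary for $h$, because every orbit of $\Gamma$ accumulates at every real point. Therefore $\gamma^{-1}\mathbb H\subset\mathbb H$, and by symmetry equality holds. So $\gamma\in\Gamma_t$, and $h$ has degree one on $X(\Gamma_t)$.

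Finally, let $\psi$ have degree $n$ and norm $\Psi$ over $\CC(h)$. As $\psi'/\psi$ is rational, $\Psi'/\Psi=n\psi'/\psi$. Hence $\psi^n\in\CC(h)$, and $Z$ is a form for $\Gamma_t$.
\end{proof}

The next lemma is the analogue of Igusa's theorem.

\begin{lemma}\label{igusa}
Let $t\in\oo\pow q$ be a Hauptmodul for $\Gamma$, where $\oo=\OO\cap K$ and $K$ is a number field in which the odd prime $p$ is unramified. Let $c\in\oo$, and suppose that no special point other than $c$ reduces to $a=\bar c$. Put $e=e_c$ if $e_c<\infty$, and $e=1$ otherwise. If $p\nmid e$ and $p\ge2e\mu+2$, then $H_a\in\{0,1/e_c\}$.
\end{lemma}

\begin{proof}
Put $x=h-c$, $\theta=x\,d/dx$, $\alpha=1/(2e_c)$, and $B=\oo\lau t=\oo\lau{1/x}$. Let $y=(U/x)^{1/2}\in1+t\oo\pow t$. By \eqref{Hdef},
\begin{equation}\label{rho}
\rho:=\ord_a\bar y=-\alpha-\frac{H_a}{p-1}.
\end{equation}
We shall determine the possible values of $\rho$ modulo $p^2$.

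Let $\Lambda\subset B$ be the localization of $\oo[x]$ at the monic polynomials with unit constant term. Then $\Lambda\cap pB=p\Lambda$, $\Lambda/x\Lambda=\oo$ and $\theta\Lambda\subset x\Lambda$. The ring $\bar\Lambda=\Lambda/p\Lambda$ consists of the rational functions over $\oo/p$ that are regular at $x=0$. From \eqref{schwarz} we get
\[
\theta^2y=Ry,\qquad R=\tfrac14+x^2S,\qquad R(0)=\alpha^2.
\]
The hypothesis on the special points gives $R\in\Lambda$.

Put $u=\theta y/y$, so that $\theta u+u^2=R$. By \eqref{Uorder}, $\bar y^{2(p-1)}$ is rational. Hence $\bar u\in\bar\Lambda$ and $\bar u(0)=\bar\rho$. Write $u=u_0+pu_1$ with $u_0\in\Lambda$ and $u_1\in B$. Then $b=(\theta u_0+u_0^2-R)/p$ lies in $\Lambda$. Define
\[
\nabla=\theta+\begin{pmatrix}-u_0&-p\\ b&u_0\end{pmatrix},\qquad
\xi_0=\begin{pmatrix}y\\ yu_1\end{pmatrix},\qquad
\xi_1=\begin{pmatrix}0\\ 1/y\end{pmatrix}.
\]
The vectors $\xi_0,\xi_1$ form a basis of $B^2$, and direct calculation gives
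\[
\nabla\xi_0=0,\qquad\nabla\xi_1=p\ell\xi_0,\qquad\text{where }\ell=-y^{-2}=\theta q/q.
\]
As $\theta^p\equiv\theta\pmod p$ on $B$, the operator $\Xi=(\nabla-\nabla^p)/p$ preserves $B^2$. It therefore preserves every lattice $x^n\Lambda^2$ with $n\in\Z$.

We compute $\Xi$ modulo $p$. The operator $\theta+\ell$ is conjugate to $\theta$ by $q$, so $(\theta+\ell)^p\equiv\theta+\ell$. Jacobson's formula $(\theta+\ell)^p\equiv\theta^p+\ell^p+\theta^{p-1}(\ell)$ then gives
\[
\Xi\xi_1=(\ell-\theta^{p-1}\ell)\,\xi_0\equiv\ell^p\xi_0.
\]
If $\ell=\sum a_nx^n$, then $\ell^p\in\sum a_n^px^{pn}+pB$. Hence $(\theta-\theta^p)(\ell^p)/p\equiv(\theta\ell)^p\equiv-2u_0^p\ell^p$, and so
\[
(\Xi+2u_0^p)\,\Xi\xi_1\equiv0\pmod p.
\]
Multiplication by $y^{p^2}$ commutes with $\nabla$ modulo $p^2$, and thus with $\Xi$ modulo $p$. Therefore $\xi=y^{p^2}\xi_1$ satisfies
\begin{equation}\label{twoequations}
\nabla\xi\equiv0,\qquad(\Xi+2u_0^p)\,\Xi\xi\equiv0\pmod p.
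\end{equation}

Since $2(p-1)$ divides $p^2-1$, the vector $\bar\xi$ is rational. It lies in $x^n\bar\Lambda^2$ but not in $x^{n+1}\bar\Lambda^2$, where $n=(p^2-1)\rho$. At $x=0$ the matrix in $\nabla$ has trace $0$ and determinant $-\alpha^2$. So $\nabla$ acts on $x^n\Lambda^2/x^{n+1}\Lambda^2\cong\oo^2$ with eigenvalues $g=n\pm\alpha$. Choose a basis over the discrete valuation ring $\oo$ in which this action is upper triangular. Then $\Xi$ is also upper triangular, with diagonal entries $(g-g^p)/p$. Read \eqref{twoequations} in the last nonzero coordinate of the leading coefficient of $\bar\xi$. For one choice of the sign we obtain $p\mid g$ and $(g/p+2\rho)\,g/p\equiv0\pmod p$. Thus $-\rho\pm\alpha\equiv0$ or $-2p\rho\pmod{p^2}$, that is,
\[
\rho\equiv\pm\alpha\quad\text{or}\quad\rho\equiv\pm\alpha(1+2p)\pmod{p^2}.
\]
By \eqref{rho}, $H_a$ is congruent modulo $p^2$ to one of $0$, $2\alpha$, $-2\alpha(p-1)$ and $-2\alpha p$. On the other hand, \eqref{Uorder} and \eqref{mass} show that $2eH_a$ is an integer with
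\[
0\le2eH_a\le2e\mu(p-1)<p^2-2p.
\]
Since $2e\alpha$ is $0$ or $1$, it follows that $H_a=0$ or $H_a=2\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $K$ be a number field containing the $T(n)$. By Lemma \ref{genuszero}, (A1) holds and $t\in K\pow q$. Replace $\Gamma$ by $\Gamma_t$.

Suppose first that $\Gamma$ is arithmetic. We claim that $t\in\OO\pow q$ for all large $p$. By Lemma \ref{disc} and \eqref{qstar}, $\kappa^{-1}$ is integral at every prime at which the $T(n)$ are integral. If $\kappa$ were transcendental, we could violate this by twisting such a prime by an automorphism of $\CC$ over $K$ that sends $\kappa$ to $p^n\kappa$, with $n$ large. So $\kappa$ is algebraic, and $\phi\in\overline\Q(t)$. For large $p$, the series $\phi/t^{n_0}$ is then a unit of $\OO\pow t$, and so is $q^*/t^{n_0}$. Hence $(q/t)^{n_0}\in1+t\OO\pow t$, and the claim follows when $p\nmid n_0$.

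Thus in all cases there are primes $\pp$ above arbitrarily large $p$ for which the congruences hold and $t\in\OO\pow q$. Let $\Sigma$ be the finite set of $c$ with $e_c>1$ or $\beta_c\ne0$. It contains all $c$ with $\ord_cf\neq0$. Enlarge $K$ so that $\Sigma\subset K$. Take $p$ so large that it is unramified in $K$, that $\Sigma$ injects into $\F$, that $(p-1)\mu>|\Sigma|$, and that the numerical conditions of Lemma \ref{igusa} hold for every $c$.

Any $a\notin\bar\Sigma$ lifts to $0$ or to a root of unity of order prime to $p$. So Lemma \ref{igusa} applies to every $a\in\F$. It gives $H_a\le1$ for all $a$, and $H_a\in\{0,1\}$ for $a\notin\bar\Sigma$. By \eqref{mass}, some $a\notin\bar\Sigma$ has $H_a=1$. For this $a$, \eqref{general} says that $k\in\Z_{\ge0}$, which proves (A2). For $c\in\Sigma$, \eqref{general} gives $\ord_cf\ge-k/(p-1)$. Letting $p\to\infty$ proves (A3).
\end{proof}

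\section{Proofs of Theorem \ref{allprimes} and the corollaries}

\begin{proof}[Proof of Corollary \ref{split}]
The first assertion is Theorem \ref{converse}. Let $(t,Z)$ be admissible. By Lemma \ref{genuszero}(1), the finitely many $c$ with $\lambda_c\ne1$ are algebraic. For large $p$ they are integral and pairwise incongruent, and $\lambda_c'=\lambda_c$. Then \eqref{criterion} says that $\lambda_c^p\equiv\lambda_c\pmod\pp$ for all $c$. For large $p$, this holds if and only if the Frobenius of $p$ in $\mathrm{Gal}(L/\Q)$ fixes every $\lambda_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allprimes}]
We first show that (3) holds if and only if $(t,Z)$ is admissible and $L=\Q$. For an admissible pair, $L=\Q$ means that all $2\beta_c$ are integers and, if $k$ is odd, all $d_c$ equal $1$. By \eqref{beta}, the first condition says that $Z^2$ is a meromorphic modular form for $\Gamma_t$ with trivial multiplier. A group of genus zero is generated by its elliptic and parabolic elements. So the second condition says that all determinants are squares, that is, $\Gamma_t\subset\PSL_2(\Q)$.

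Clearly (1) implies (2). If (2) holds, then by Corollary \ref{split} the pair is admissible and almost all primes split completely in $L$. So $L=\Q$, and (3) holds. If (3) holds, then $\lambda_c'=\lambda_c=\pm1$ for all $c$. So \eqref{criterion} holds for every prime, including $2$, and Theorem \ref{exact} gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
(1) As in \cite{BTY}, $t$ is a Hauptmodul for $\Gamma_0(N)+$. This group has one cusp. Since $\Gamma_0(N)$ has no elliptic elements, every special point has $e_c=2$ and $d_c=N$. The function $Q=U^2/(\eta(\tau)\eta(N\tau))^4$ is a monic polynomial in $h$, whose roots are simple and are the special points. For $N=11$ we have $h=q^{-1}+6+17q+46q^2+116q^3+\cdots$, which gives
\[
Q=h(h^3-20h^2+56h-44)=(h^2-10h-22)^2-484(h+1).
\]
For $N=23$, put $x=h-1$ for the first theta series and $x=h+1$ for the second. Then $x=q^{-1}+2+4q+7q^2+13q^3+19q^4+33q^5+\cdots$, which gives
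\[
Q=(x^3-x+1)(x^3-8x^2+3x-7)=(x^3-4x^2-7x-27)^2-92(3x^2+4x+8).
\]
We have $(tZ)^2=t\,\eta(\tau)^2\eta(11\tau)^2$ for $N=11$, and $tZ=\eta(\tau)\eta(23\tau)$ for $N=23$. So the pairs are admissible of weight one, and $f^4U^2$ equals $h^2Q$ and $Q$ respectively. Hence $\lambda_c=\pm\sqrt{-N}$ at the roots of $Q$, and $\lambda_c=1$ elsewhere.

If $p=2$ or $\bigl(\frac{-N}p\bigr)=1$, then \eqref{criterion} holds. For every other $p$, including $p=N$, we have $(\lambda_c')^{p-1}\equiv-1$ at each root of $Q$. In that case \eqref{criterion} says that $\bar Q$ is a square in $\F[h]$. In odd characteristic, a polynomial $P^2-R$ with $\deg R<\deg P$ is a square only when $R=0$. By the displayed formulas, this happens exactly for $p=N$.

(2) Here $\Gamma=\Gamma_0(13)+$, which has one cusp and $\mu=7/12$. On $X_0(13)$, the elliptic points of orders $3$ and $2$ are the zeros of $1+5w+13w^2$ and of $1+6w+13w^2$, and the Fricke involution sends $w$ to $1/(13w)$. So the special points are $c=0$ with $e_c=3$, and $c=-1,\ 5\pm2\sqrt{13}$ with $e_c=2$. We have $\ord_0f=-1/6$, and $\ord_cf=0$ for $c\ne0$. Thus $\beta_c=1/2$ at the four special points, and
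\[
f^2U^2=h(h+1)(h^2-10h-27).
\]
It follows that $T(n)\in\Z[1/2]$. The prime $2$ is excluded because $T(1)=3/2$.

Let $p$ be odd. All $m_a$ are integers by \eqref{modZ}, whose derivation did not use (A3). By \eqref{mass} and \eqref{general}, $m_a\ge0$ for $a\ne0$, and
\[
m_0=2H_0-\frac{p-1}6.
\]
For $p=3,5$ we get $m_0>-1$, so $m_0\ge0$ and the congruences hold. For $p\ge7$, no other special point reduces to $0$, and $2e_0\mu+2=11/2\le p$. Lemma \ref{igusa} then gives $H_0\le1/3$. Hence $m_0<0$, and the congruences fail.
\end{proof}

\end{document}
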